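\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\hpg}[5]{{}_{#1}\mathrm{F}_{#2}\!\left(\left.\genfrac{}{}{0pt}{}{#3}{#4}\right|#5\right)}
\newcommand{\hpgo}[2]{{}_{#1}\mathrm{F}_{#2}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\te}{\vartheta}
\DeclareMathOperator*{\Res}{Res}

\title{Monomial hypergeometric functions of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vidunas evaluated all dihedral Gauss hypergeometric functions by finite double sums. We extend his theorem to the functions $\hpgo{n}{n-1}$ with a monomial monodromy group, for every order $n$ and for arbitrary integer shifts of all parameters. Whatever the order, the evaluations are finite double or triple sums with explicit terms. Logarithmic degenerations and the equations with a symmetric monodromy group are evaluated as well. Altogether, the formulas solve every irreducible hypergeometric equation with Liouvillian solutions, apart from those induced from finitely many exceptional finite groups.
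\end{abstract}

\section{Introduction}

A linear group is \emph{monomial} if it permutes the vectors of some basis up to scalar factors. Hypergeometric functions $\hpgo{n}{n-1}$ with an irreducible monomial monodromy group will be called \emph{monomial hypergeometric functions}. For $n=2$ they are the dihedral functions. For $n=3$ the two classical examples are
\begin{align}
\hpg32{\frac a3,\frac{a+1}3,\frac{a+2}3}{\frac13,\,\frac23}{x^3}
&=\frac13\sum_{\omega^3=1}(1-\omega x)^{-a},\label{eq:ex1}\\
\hpg32{\frac a3,\frac{a+1}3,\frac{a+2}3}{\frac{a+1}2,\,\frac{a+2}2}{\frac{27\,t(1-t)^2}4}
&=(1-t)^{-a}.\label{eq:ex2}
\end{align}
They represent the two types that occur in any order: the \emph{cyclic} type, which becomes elementary on the covering $z=x^n$, and the \emph{trinomial} type, for which the covering is $z=Ct^p(1-t)^q$ with $p+q=n$. Besides the continuous parameters, each type has $2n-2$ independent integer shifts. Any particular shift can be reached by iterating contiguous relations. The problem is to evaluate all of them in closed form.

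Vidunas \cite[Theorem 3.1]{V} solved this problem for $n=2$, by terminating Appell's $F_2$ and $F_3$ sums; applications are given in \cite{V2}. For higher order, Beukers and Heckman \cite{BH} and Katz \cite[Section 3.5]{Katz} determined which equations occur. Unshifted functions of the trinomial type were expressed through roots of trinomials by Birkeland \cite{Bir}; see also \cite{KN,Mane}. The closest result to ours that we know is due to Maier \cite[Sections 3--4]{Maier}. He extended Birkeland's formulas along one of the $2n-2$ directions, the one that changes the local exponent at $z=1$ and keeps the parameters in three arithmetic progressions.

Here we solve the problem for all $n$ and all shifts. As a sample, let $\ell_1,\ell_2,\ell_3$ and $m\ge\ell_1+\ell_2+\ell_3$ be non-negative integers, and $a\notin\ZZ$. Then near $t=0$
\begin{multline}\label{eq:sample}
\hpg32{\frac a3,\,\frac{a+1}3+\ell_1,\,\frac{a+2}3+\ell_2}{\frac{a+m+1}2-\ell_3,\ \frac{a+m+2}2}{\frac{27\,t(1-t)^2}4}
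=\frac{(a)_{m+1}\,(1-t)^{-a-m}}{\left(\frac{a+1}3\right)_{\ell_1}\left(\frac{a+2}3\right)_{\ell_2}\left(\frac{1-a-m}2\right)_{\ell_3}}\\
\times\sum_{i+j+k=m}
\frac{\left(\frac{1-k}3\right)_{\ell_1}\left(\frac{2-k}3\right)_{\ell_2}\left(\frac{1-j}2\right)_{\ell_3}}{i!\,j!\,k!}\;
\frac{t^i(1-t)^j(-1)^k}{a+m+2i-j}.
\end{multline}
Maier's direction is $\ell_1=\ell_2=\ell_3=0$.

Section \ref{sec:explicit} contains the main result, Theorem \ref{th:main}, which evaluates all functions of the trinomial type. It also contains the easier Theorem \ref{th:cyclic} for the cyclic type. Section \ref{sec:simple} recovers the results of Vidunas and Maier as special cases.

Section \ref{sec:degenerate} treats the parameter values for which the equations become reducible. This gives logarithmic evaluations, and also the algebraic functions in the only infinite series of finite primitive hypergeometric groups. Corollary \ref{th:all} sums up which Liouvillian equations are thereby solved. We do not treat the exceptional finite groups, such as the tetrahedral, octahedral and icosahedral ones; for these see \cite{V3,Maier2}.

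\section{Preliminary facts}

We put $(x)_N=\Gamma(x+N)/\Gamma(x)$ for any $N\in\ZZ$; this is a rational function of $x$. Summation indices are non-negative unless indicated otherwise, and empty sums are zero. We write $\te_u=u\,\partial_u$ and $\te=z\,d/dz$.

\subsection{The hypergeometric equation}

The hypergeometric equation of order $n$ is
\begin{equation}\label{eq:hpg}
\prod_{i=1}^n(\te-\rho_i)\,y=z\prod_{i=1}^n(\te+\sigma_i)\,y.
\end{equation}
Its local exponents are the $\rho_i$ at $z=0$, the $\sigma_i$ at $z=\infty$, and $0,1,\ldots,n-2,S$ at $z=1$, where $S=n-1-\sum\rho_i-\sum\sigma_i$. The equation is irreducible if and only if no $\rho_i+\sigma_j$ is an integer. In that case the local monodromy $h_1$ at $z=1$ is a pseudo-reflection, that is, $h_1-1$ has rank one \cite[Sections 2--3]{BH}. Multiplication of the solutions by a power of $z$ is called a \emph{scalar shift}.

To local exponents $\rho$ at $z=0$ and $\sigma$ at $z=\infty$ belong the solutions $z^\rho F_\rho(z)$ and $z^{-\sigma}F^\infty_\sigma(1/z)$, where
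\begin{align*}
F_\rho(z)&=\hpg{n}{n-1}{\rho+\sigma_1,\ldots,\rho+\sigma_n}{1+\rho-\rho_1,\ldots,1+\rho-\rho_n}{z},\\
F^\infty_\sigma(z)&=\hpg{n}{n-1}{\sigma+\rho_1,\ldots,\sigma+\rho_n}{1+\sigma-\sigma_1,\ldots,1+\sigma-\sigma_n}{z}.
\end{align*}
One lower entry equal to $1$ is omitted in each series. A series is \emph{defined} if no lower parameter is a non-positive integer.

Equation \eqref{eq:hpg} is a two-term recurrence between the coefficients of $z^e$ and $z^{e+1}$. This has the following consequence. Suppose that $z$ is a constant multiple of $x^N$, and that $x^\alpha Y(x)$ is a solution with $Y(x)=\sum_{s\ge0}c_sx^s$. Suppose further that $\rho=(\alpha+s_0)/N$ is a local exponent, that $F_\rho$ is defined, and that $c_s=0$ for $s<s_0$, $s\equiv s_0\pmod N$. Then
\begin{equation}\label{eq:multi}
\frac1N\sum_{\omega^N=1}\omega^{-s_0}\,Y(\omega x)=c_{s_0}\,x^{s_0}F_\rho(z).
\end{equation}
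The same holds at infinity, with $1/z$ and $F_\sigma^\infty$ in place of $z$ and $F_\rho$.

\subsection{The monodromy group}

A \emph{shift vector} of length $N$ is a sequence $\kappa=(\kappa_0,\ldots,\kappa_{N-1})$ of non-negative integers. We associate to it
\begin{equation}\label{eq:G}
|\kappa|=\sum_{r=0}^{N-1}\kappa_r,\qquad \hat\kappa_r=r+N\kappa_r,\qquad
G_\kappa(s)=\prod_{r=0}^{N-1}\left(\frac{r-s}N\right)_{\kappa_r}.
\end{equation}
An integer $s\equiv r\pmod N$ is \emph{low} for $\kappa$ if $s<\hat\kappa_r$, and \emph{high} otherwise. The polynomial $G_\kappa$ has degree $|\kappa|$. Its zeros are simple, and they are exactly the non-negative low integers.

For positive integers $p,q$ we always write
\[
n=p+q,\qquad g=\gcd(p,q),\qquad C=\frac{n^n}{p^p\,q^q}.
\]
Three types of equations will be considered.

\emph{The cyclic type} depends on $a\in\CC$ and on shift vectors $\kappa,\lambda$ of length $n$. The local exponents at $z=0$ and $z=\infty$ are, respectively,
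\begin{equation}\label{eq:cyctype}
\rho_r=\frac{\hat\kappa_r}n,\qquad \sigma_r=\frac{a+\hat\lambda_r}n\qquad(0\le r<n).
\end{equation}
The equation is irreducible exactly when $a\notin\ZZ$.

\emph{The trinomial type} depends on $\alpha,\beta\in\CC$, on $m\in\ZZ$, and on shift vectors $\kappa,\lambda,\mu$ of lengths $p,q,n$. There are $p$ exponents $\rho_r$ and $q$ exponents $\rho'_r$ at $z=0$, and $n$ exponents $\sigma_r$ at $z=\infty$:
\begin{equation}\label{eq:tritype}
\rho_r=\frac{\alpha+\hat\kappa_r}p,\qquad \rho'_r=\frac{\beta+\hat\lambda_r}q,\qquad
\sigma_r=\frac{\hat\mu_r-m-\alpha-\beta}n.
\end{equation}
We put
\begin{equation}
\gamma=q\alpha-p\beta,\qquad d=|\kappa|+|\lambda|+|\mu|,\qquad\text{so that}\quad S=m-d+\tfrac12.
\end{equation}
The equation is irreducible exactly when $\gamma\notin g\ZZ$.

\emph{The symmetric type} has order $n-g$. Its exponents at $z=0$ represent once each class of $\frac1p\ZZ\cup\frac1q\ZZ$ modulo $\ZZ$. Its exponents at $z=\infty$ represent once each class of $\frac1n\ZZ\setminus\frac1g\ZZ$ modulo $\ZZ$.

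Non-negativity of the shift vectors is no restriction. After changing the exponents \eqref{eq:tritype} by arbitrary integers, we regain the form \eqref{eq:tritype} by taking for $\alpha/p$, $\beta/q$ and $-(m+\alpha+\beta)/n$ the exponents with the least real part in the three groups. The same applies to \eqref{eq:cyctype} after a scalar shift. With this choice every shift vector starts with $0$, and $2n-2$ integers remain.

We use the following classification \cite[Theorem 7.1, Table 8.3]{BH}. Up to a scalar shift and $z\mapsto1/z$, an equation of order at least $3$ with a finite primitive monodromy group either has the symmetric type with $g=1$, or has order at most $8$ and exponents in a certain finite list modulo $\ZZ$. Add to this list the tetrahedral, octahedral and icosahedral equations of order $2$. We call an equation \emph{exceptional} if it is induced from a listed one along a covering $z=x^N$, $N\ge1$. Modulo $\ZZ$, induction replaces each exponent $e$ at $0$ or $\infty$ by the $N$ exponents $(e+r)/N$. Exceptional equations have finite projective monodromy groups.

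The next statement is essentially contained in \cite[Section 5]{BH} and \cite[Section 3.5]{Katz}. We include a proof in the form that we need.

\begin{theorem}\label{th:class}
Consider an irreducible equation \eqref{eq:hpg} of order at least $2$, up to a scalar shift and $z\mapsto1/z$. If its monodromy group is monomial, it has the cyclic or the trinomial type. If it has a non-zero Liouvillian solution, it has the cyclic, trinomial or symmetric type, or it is exceptional.
\end{theorem}
\begin{proof}
Decompose the solution space as $V_1\oplus\cdots\oplus V_N$, with the summands permuted by the monodromy and $N$ maximal. The stabilizer of $V_1$ defines a connected covering of $\PP^1$ of degree $N$. The solutions form the direct image of a local system $V_1$ on this covering, and the monodromy group $H_1$ of $V_1$ is irreducible and primitive.

Suppose that $h_1$ moves some $V_i$. Then $h_1-1$ is injective on $V_i$, so the summands are lines. A cycle of length $\ell$ contributes at least $\ell-1$ to the rank of $h_1-1$. Hence $h_1$ is an involution that exchanges two lines and acts trivially on the others, and $V_1$ is non-singular above $z=1$. By the Hurwitz formula the covering has genus $0$ and exactly three points above $\{0,\infty\}$. Up to $z\mapsto1/z$ it is $z=Ct^p(1-t)^q$, and $V_1$ is the local system of some $t^\alpha(1-t)^\beta$. The eigenvalues of the induced monodromy at $0$ and $\infty$ give \eqref{eq:tritype} modulo $\ZZ$.

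Otherwise $h_1$ preserves every $V_i$ and acts non-trivially on just one of them. The covering is $z=x^N$, and we may assume that $V_1$ is singular only at $x=0,1,\infty$, with a pseudo-reflection at $x=1$. If $\dim V_1=1$, this is the local system of some $x^\delta(1-x)^{-a}$, which gives the cyclic type. The first claim follows.

It remains to consider $\dim V_1>1$ in the presence of a Liouvillian solution. By irreducibility all solutions are Liouvillian, so the Zariski closure of the monodromy group has a solvable identity component \cite[Chapters 1, 5]{PS}. The same is then true of $H_1$. Its identity component has a weight vector by the Lie--Kolchin theorem, and $H_1$ permutes the weight spaces. By primitivity this component acts by scalars, so $H_1$ is projectively finite. After a scalar shift its generator at $x=0$ has finite order, and so does the pseudo-reflection. Thus $\det H_1$ is finite, and $H_1$ is finite. Now the quoted classification applies to $H_1$. Finally, induction takes the symmetric type for $(p,q)$ to the symmetric type for $(Np,Nq)$.
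\end{proof}

\subsection{The main observation}

All integer shifts will be produced by the operators $G_\kappa(\te_u)$. The following relation is a Darboux transformation of higher order Bessel operators, of the kind used in \cite{BHY}.

\begin{lemma}\label{th:inter}
For a shift vector $\kappa$ of length $N$, put $P_\kappa(s)=\prod_r(s-\hat\kappa_r)$. Then
\[
u^{-N}P_\kappa(\te_u)\,G_\kappa(\te_u)=G_\kappa(\te_u)\,\partial_u^N.
\]
\end{lemma}
\begin{proof}
Applied to $u^s$, the claim reads $P_\kappa(s)\,G_\kappa(s)=G_\kappa(s-N)\prod_{r=0}^{N-1}(s-r)$. These polynomials have the same leading coefficient and the same simple zeros $r+Nj$, $0\le j\le\kappa_r$.
\end{proof}

Consider the trinomial
\[
f(\tau)=u\,e^{q\tau}+v\,e^{-p\tau}+w,
\]
and the manifold of quadruples $(u,v,w;\tau_0)$ in which $\tau_0$ is a simple zero of $f$. We use $u,v,w$ as local coordinates on it. For $m\in\ZZ$ and $\gamma\notin g\ZZ$ define
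\begin{equation}\label{eq:Phi}
\Phi_m^\gamma=\begin{cases}
\displaystyle\sum_{i+j+k=m}\frac{u^iv^jw^k}{i!\,j!\,k!}\,\frac{e^{(\gamma+qi-pj)\tau_0}}{\gamma+qi-pj},&m\ge0,\\[18pt]
\displaystyle(-1)^m(-m-1)!\,\Res_{\tau=\tau_0}e^{\gamma\tau}f(\tau)^m,&m<0.
\end{cases}
\end{equation}
These are $A$-hypergeometric functions of a monomial curve. Solutions of this kind are constructed from roots of polynomials by Cattani, D'Andrea and Dickenstein \cite{CDD} for integer parameters; see also \cite{Stu}.

\begin{lemma}\label{th:Phi}
For all $m\in\ZZ$ we have
\begin{equation}\label{eq:der}
\partial_u\Phi_m^\gamma=\Phi_{m-1}^{\gamma+q},\qquad
\partial_v\Phi_m^\gamma=\Phi_{m-1}^{\gamma-p},\qquad
\partial_w\Phi_m^\gamma=\Phi_{m-1}^{\gamma}.
\end{equation}
The function $\Phi^\gamma_m$ is multiplied by $c^me^{\gamma\eta}$ under the scaling
\begin{equation}\label{eq:scale}
(u,v,w;\tau_0)\longmapsto(c\,e^{-q\eta}u,\;c\,e^{p\eta}v,\;c\,w;\;\tau_0+\eta).
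\end{equation}
Near the points $(0,1,-1;0)$ and $(1,-1,0;0)$, respectively,
\begin{align}
\Phi_m^\gamma\big|_{u=0}&=\frac1p\,(\xi+1)_{-m-1}\,v^\xi(-w)^{m-\xi},&\xi&=\frac\gamma p,\label{eq:u0}\\
\Phi_m^\gamma\big|_{w=0}&=\frac{(-1)^m}n\,(\xi+1)_{-m-1}\,(-v)^\xi u^{m-\xi},&\xi&=\frac{\gamma+qm}n.\label{eq:w0}
\end{align}
\end{lemma}
\begin{proof}
For $m\ge0$ the sum in \eqref{eq:Phi} is a primitive of $e^{\gamma\tau}f^m/m!$, evaluated at $\tau_0$. If $m\ge1$, the integrand vanishes at $\tau_0$, so we may differentiate with $\tau_0$ held fixed. This gives \eqref{eq:der}. For $m=0$ use $\partial_u\tau_0=-e^{q\tau_0}/f'(\tau_0)$ and its analogues for $v,w$. For $m<0$ differentiate the contour integral for the residue. The scaling property is immediate from \eqref{eq:Phi}, as \eqref{eq:scale} replaces $f(\tau)$ by $cf(\tau-\eta)$.

Scaling determines the restrictions \eqref{eq:u0} and \eqref{eq:w0} up to constant factors $c_m$. Keep $\xi$ fixed; it is not an integer because $\gamma\notin g\ZZ$. In the first case $c_0=1/(p\xi)$, and the formula for $\partial_w$ gives $c_{m-1}=(\xi-m)c_m$. In the second case $c_0=1/(n\xi)$, and the formula for $\partial_u$ gives $c_{m-1}=(m-\xi)c_m$. The stated constants are the solutions of these recurrences.
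\end{proof}

Our main observation is that $\Phi_m^\gamma$ can be written as a finite sum on which Euler operators act term by term, although the root $\tau_0$ moves with $u,v,w$. The last step of the proof adapts the classical device of computing Taylor coefficients of a negative power of a series from its positive powers.

\begin{theorem}\label{th:key}
Let $G(i,j,k)$ be a polynomial of total degree at most $d$, and let $L\ge\max(0,2d-2m-1)$ be an integer. At every point with $\tau_0=0$,
\begin{equation}\label{eq:key}
G(\te_u,\te_v,\te_w)\,\Phi_m^\gamma=
\sum_{h=0}^L\frac{\binom Lh}{(pv-qu)^h}\sum_{i+j+k=m+h}\!\!G(i,j,k)\,(\gamma+qi-pj)^{h-1}\,\frac{u^iv^jw^k}{i!\,j!\,k!}.
\end{equation}
\end{theorem}
\begin{proof}
By linearity we may take for $G$ a product of falling factorials in $i,j,k$, of lengths $i_0,j_0,k_0$ with $i_0+j_0+k_0\le d$. The operator is then $u^{i_0}v^{j_0}w^{k_0}\partial_u^{i_0}\partial_v^{j_0}\partial_w^{k_0}$. Use \eqref{eq:der} on the left, and shift the summation indices on the right. Each side becomes $u^{i_0}v^{j_0}w^{k_0}$ times the same side for $G=1$, with $m-i_0-j_0-k_0$ and $\gamma+qi_0-pj_0$ in place of $m$ and $\gamma$. So it is enough to treat $G=1$ and $L\ge\max(0,-2m-1)$.

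Let $G=1$, and note that $pv-qu=-f'(0)$. If $h\ge1$ and $m+h\ge0$, the inner sum equals
\begin{equation}\label{eq:inner}
\frac{d^{h-1}}{d\tau^{h-1}}\,\frac{e^{\gamma\tau}f^{m+h}}{(m+h)!}\,\bigg|_{\tau=0}
=\frac{(h-1)!}{(m+h)!}\,\Res_{\tau=0}\frac{e^{\gamma\tau}f^{m+h}}{\tau^h}.
\end{equation}
For $m\ge0$ this vanishes, since $f(0)=0$. The remaining term $h=0$ is $\Phi_m^\gamma$.

Now let $m=-M<0$. Put $\varphi=f(\tau)/(f'(0)\tau)=1+O(\tau)$ and $Q(h)=\prod_{s=1}^{M-1}(h-s)$. By \eqref{eq:inner}, the right-hand side of \eqref{eq:key} is
\begin{equation}\label{eq:res}
\Res_{\tau=0}\;e^{\gamma\tau}f^{-M}\sum_{h=M}^L\binom Lh Q(h)\,(-\varphi)^h.
\end{equation}
The same sum taken over $0\le h\le L$ equals $Q(\te_\varphi)(1-\varphi)^L$. It is divisible by $(1-\varphi)^{L-M+1}$, hence it is $O(\tau^M)$ because $L\ge2M-1$. As $Q(h)=0$ for $0<h<M$, the sum in \eqref{eq:res} is
\[
-Q(0)+O(\tau^M)=(-1)^M(M-1)!+O(\tau^M).
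\]
The error term does not affect the residue, so \eqref{eq:res} equals $\Phi_m^\gamma$.
\end{proof}

\section{Explicit expressions for monomial functions}
\label{sec:explicit}

For an equation of the trinomial type, put $L=\max(0,-2S)$ and
\begin{multline}\label{eq:Psi}
\Psi(t)=\sum_{h=0}^L\frac{\binom Lh}{(p-nt)^h}\sum_{i+j+k=m+h}
\frac{G_\kappa(i)\,G_\lambda(j)\,G_\mu(k)}{i!\,j!\,k!}\\
\times(\gamma+qi-pj)^{h-1}\,t^i(1-t)^j(-1)^k.
\end{multline}
If $S>0$, only $h=0$ occurs, and $\Psi$ is a polynomial given by a triangular double sum. The normalizing constants will be values of
\begin{align}
A(s)&=\frac{G_\kappa(s)\,G_\lambda(\xi)\,G_\mu(m-s-\xi)}{s!}\,(\xi+1)_{s-m-1},&\xi&=\frac{\gamma+qs}p,\label{eq:A}\\
B(s)&=\frac{G_\mu(s)\,G_\lambda(\xi)\,G_\kappa(m-s-\xi)}{s!}\,(\xi+1)_{s-m-1},&\xi&=\frac{\gamma+q(m-s)}n.\label{eq:B}
\end{align}
Powers of numbers close to $1$ have their principal values.

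\begin{theorem}\label{th:main}
Consider equation \eqref{eq:hpg} with the exponents \eqref{eq:tritype} and $\gamma\notin g\ZZ$. A basis of its solutions is formed by the functions
\begin{equation}\label{eq:sol}
t^\alpha(1-t)^\beta\,\Psi(t),
\end{equation}
where $t$ runs over the $n$ roots of $Ct^p(1-t)^q=z$. For small $x\ne0$, define $t_\omega$ near $0$ and $T_\omega$ near $\infty$ by
\[
t_\omega(1-t_\omega)^{q/p}=\omega x,\qquad T_\omega\left(1-1/T_\omega\right)^{q/n}=1/(\omega x).
\]
Then, for $0\le r<p$ and $0\le r<n$ respectively,
\begin{align}
A(\hat\kappa_r)\,x^{\hat\kappa_r}F_{\rho_r}(Cx^p)
&=\sum_{\omega^p=1}\omega^{-r}\,(1-t_\omega)^{-\gamma/p}\,\Psi(t_\omega),\label{eq:at0}\\
B(\hat\mu_r)\,x^{\hat\mu_r}F^\infty_{\sigma_r}\!\left(\frac{(-1)^qx^n}C\right)
&=\sum_{\omega^n=1}\omega^{-r}(-\omega x)^m\left(1-\frac1{T_\omega}\right)^{-\gamma/n}\Psi(T_\omega).\label{eq:atinf}
\end{align}
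The constants $A(\hat\kappa_r)$ and $B(\hat\mu_r)$ are finite and non-zero. The series $F_{\rho'_r}$ are evaluated by \eqref{eq:at0} after interchanging $(p,\alpha,\kappa)$ and $(q,\beta,\lambda)$ throughout.
\end{theorem}
\begin{proof}
Put
\[
W=G_\kappa(\te_u)\,G_\lambda(\te_v)\,G_\mu(\te_w)\,\Phi_m^\gamma.
\]
Since $-2S=2d-2m-1$, Theorem \ref{th:key} gives
\begin{equation}\label{eq:WPsi}
W(t,1-t,-1;0)=\Psi(t).
\end{equation}
Euler operators commute with \eqref{eq:scale}, so $W$ has the same scaling property as $\Phi_m^\gamma$.

By \eqref{eq:der} we have $\partial_u^p\partial_v^q\Phi_m^\gamma=\partial_w^n\Phi_m^\gamma$. Lemma \ref{th:inter} turns this into
\begin{equation}\label{eq:pde}
u^{-p}v^{-q}P_\kappa(\te_u)\,P_\lambda(\te_v)\,W=w^{-n}P_\mu(\te_w)\,W.
\end{equation}
The function $y=u^\alpha v^\beta(-w)^{-m-\alpha-\beta}\,W$ is invariant under small scalings \eqref{eq:scale}, because $\gamma=q\alpha-p\beta$. Locally it is therefore a function of $z=Cu^pv^q/(-w)^n$. The operators $\te_u,\te_v,\te_w$ on $W$ correspond to
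\[
p\te-\alpha,\qquad q\te-\beta,\qquad m+\alpha+\beta-n\te
\]
on $y$. Thus \eqref{eq:pde} becomes
\[
p^pq^q\prod_r(\te-\rho_r)\prod_r(\te-\rho'_r)\,y=(-n)^n\,\frac{u^pv^q}{w^n}\prod_r(\te+\sigma_r)\,y,
\]
which is \eqref{eq:hpg}. By \eqref{eq:WPsi}, each function \eqref{eq:sol} is a solution.

Next we expand $W$ at $u=0$. By \eqref{eq:der},
\[
\Phi_m^\gamma=\sum_{s\ge0}\frac{u^s}{s!}\,\Phi_{m-s}^{\gamma+qs}\big|_{u=0}.
\]
Each term is a monomial in $u,v,w$ by \eqref{eq:u0}, so the Euler operators act on it as scalars. The scaling with $c=1$, $e^{p\eta}=1/(1-t)$ takes $(t,1-t,-1)$ to $(x,1,-1)$, where $x=t(1-t)^{q/p}$. Hence for small $t$
\begin{equation}\label{eq:ser0}
(1-t)^{-\gamma/p}\,\Psi(t)=\frac1p\sum_{s\ge0}A(s)\,x^s.
\end{equation}
Here $z=Cx^p$, and $x^\alpha$ times \eqref{eq:ser0} is the solution \eqref{eq:sol}. We have $A(s)=0$ when $s$ is low for $\kappa$. The series $F_{\rho_r}$ is defined, because $\gamma\notin g\ZZ$ makes the exponents at $z=0$ distinct modulo $\ZZ$. So \eqref{eq:multi} gives \eqref{eq:at0}.

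In the same way we expand $\Phi_m^\gamma=\sum_s\frac{w^s}{s!}\,\Phi_{m-s}^\gamma\big|_{w=0}$ and use \eqref{eq:w0}. For large $t$ put $x=t^{-1}(1-1/t)^{-q/n}$. The scaling with $c=x$, $e^\eta=(1-1/t)^{-1/n}$ takes $(t,1-t,-1)$ to $(1,-1,-x)$. Hence
\begin{equation}\label{eq:serinf}
(-x)^m\,(1-1/t)^{-\gamma/n}\,\Psi(t)=\frac1n\sum_{s\ge0}B(s)\,x^s.
\end{equation}
Now $1/z=(-1)^qx^n/C$, and $x^{-m-\alpha-\beta}$ times \eqref{eq:serinf} is a constant multiple of \eqref{eq:sol}. We have $B(s)=0$ when $s$ is low for $\mu$, so \eqref{eq:multi} gives \eqref{eq:atinf}.

In \eqref{eq:A} and \eqref{eq:B} the number $\xi$ is not an integer, while the polynomials \eqref{eq:G} vanish only at low integers. Therefore $A(\hat\kappa_r)$ and $B(\hat\mu_r)$ are finite and non-zero. Formula \eqref{eq:atinf} then expresses $n$ independent solutions through the $n$ functions \eqref{eq:sol}, so the latter form a basis. The last claim holds because the interchange does not alter the equation.
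\end{proof}

Formula \eqref{eq:sample} is the case $p=1$, $q=2$, $\alpha=0$, $\beta=-a-m$ of \eqref{eq:at0}, with $\kappa=(0)$, $\lambda=(0,\ell_3)$ and $\mu=(0,\ell_1,\ell_2)$.

For the cyclic type no moving root is involved, and it suffices to expand the polynomials \eqref{eq:G} in Newton's basis. This technique is familiar from series with integral parameter differences \cite{Kar,KP}. We have
\begin{equation}\label{eq:newton}
G_\kappa(s)=\sum_{i=0}^{|\kappa|}b_\kappa(i)\,(-s)_i,\qquad
b_\kappa(i)=\sum_{s=0}^i\frac{(-1)^s\,G_\kappa(s)}{s!\,(i-s)!}.
\end{equation}

\begin{theorem}\label{th:cyclic}
Equation \eqref{eq:hpg} with the exponents \eqref{eq:cyctype} and $z=x^n$ has the solution
\begin{align}
\Theta(x)&=(1-x)^{-a}\sum_{i=0}^{|\kappa|}\sum_{j=0}^{|\lambda|}(a)_{i+j}\,b_\kappa(i)\,b_\lambda(j)
\left(\frac x{x-1}\right)^i\left(\frac1{1-x}\right)^j\label{eq:Theta}\\
&=(1-x)^{-a}\sum_{0\le s\le i\le|\kappa|+|\lambda|}\frac{(-1)^s\,G_\kappa(s)\,G_\lambda(-a-s)\,(a)_i}{s!\,(i-s)!}\left(\frac x{x-1}\right)^i.\label{eq:Theta2}
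\end{align}
For $|x|<1$, $0\le r<n$ and $s=\hat\kappa_r$ we have
\begin{equation}\label{eq:cyc}
\frac{G_\kappa(s)\,G_\lambda(-a-s)\,(a)_s}{s!}\;x^s\,F_{\rho_r}(x^n)=\frac1n\sum_{\omega^n=1}\omega^{-r}\,\Theta(\omega x).
\end{equation}
If $a\notin\ZZ$, the constant on the left is non-zero, and the functions $\Theta(\omega x)$ form a basis of solutions.
\end{theorem}
\begin{proof}
Define $\Theta$ by
\[
W=G_\kappa(\te_u)\,G_\lambda(\te_v)\,(u+v)^{-a}=v^{-a}\,\Theta(x),\qquad x=-u/v.
\]
As $(-\te_u)_i=(-u)^i\partial_u^i$, expansion \eqref{eq:newton} gives \eqref{eq:Theta}. We also have
\begin{equation}\label{eq:Thetaop}
\Theta=G_\kappa(\te_x)\,G_\lambda(-a-\te_x)\,(1-x)^{-a}=\sum_{s\ge0}G_\kappa(s)\,G_\lambda(-a-s)\,\frac{(a)_s}{s!}\,x^s,
\end{equation}
and Newton's expansion of the single polynomial $G_\kappa(s)\,G_\lambda(-a-s)$ gives \eqref{eq:Theta2}.

The operators $\partial_u^n$ and $\partial_v^n$ agree on $(u+v)^{-a}$. By Lemma \ref{th:inter},
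\[
u^{-n}P_\kappa(\te_u)\,W=v^{-n}P_\lambda(\te_v)\,W.
\]
Here $\te_u,\te_v$ correspond to $n\te$ and $-a-n\te$ on $\Theta$, so this is \eqref{eq:hpg}. Formula \eqref{eq:cyc} follows from \eqref{eq:multi} and \eqref{eq:Thetaop}. For $a\notin\ZZ$ no factor of its constant vanishes, and its left-hand sides are $n$ independent solutions.
\end{proof}

The series $F^\infty_{\sigma_r}$ of the cyclic type are the series $F_{\rho_r}$ with $\kappa$ and $\lambda$ interchanged, so \eqref{eq:cyc} evaluates them too.

\section{The simple cases}
\label{sec:simple}

Take $n=2$, $\kappa=(0,k)$ and $\lambda=(0,\ell)$ in Theorem \ref{th:cyclic}. The $\hpgo21(2)$ evaluation in the proof of \cite[Theorem 3.1]{V} states that
\[
\left(\frac{1-s}2\right)_k=\left(\frac12\right)_k\,\sum_{i=0}^k\frac{2^i\,(-k)_i}{(-2k)_i\;i!}\,(-s)_i.
\]
This identifies the numbers $b_\kappa(i)$, and \eqref{eq:Theta} becomes a terminating Appell's sum:
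\begin{equation}\label{eq:F2}
\Theta(x)=\left(\tfrac12\right)_k\left(\tfrac12\right)_\ell\,(1-x)^{-a}\,
F_2\!\left(\left.\genfrac{}{}{0pt}{}{a;\,-k,-\ell}{-2k,-2\ell}\right|\frac{2x}{x-1},\frac2{1-x}\right).
\end{equation}
With $x=\sqrt z$, the cases $r=0$ and $r=1$ of \eqref{eq:cyc} are the two $F_2$ formulas of \cite[Theorem 3.1]{V}. Moreover, \eqref{eq:F2} is a local solution at $z=1$ with the exponent $-a-k-\ell$. Reversing both summations, normalizing at $z=1$ and substituting $a\mapsto-a-2k-2\ell$ gives the $F_3$ formula of that theorem.

Theorem \ref{th:main} with $p=q=1$ gives a different expression for dihedral functions. For integers $m\ge\ell\ge0$ and $a\notin\ZZ$,
\begin{multline}
\hpg21{\frac a2,\,\frac{a+1}2+\ell}{a+m+1}{4t(1-t)}\\
=\frac{(a)_{m+1}\,(1-t)^{-a-m}}{\left(\frac{a+1}2\right)_\ell}
\sum_{i+j+k=m}\frac{\left(\frac{1-k}2\right)_\ell}{i!\,j!\,k!}\,\frac{t^i(1-t)^j(-1)^k}{a+m+i-j}.
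\end{multline}
Here the sum is displayed in partial fractions with respect to the parameter $a$.

If all three shift vectors are zero, \eqref{eq:ser0} is, up to a constant factor, Maier's binomial identity \cite[Section 3]{Maier}. His $A,B,\ell,y$ are our $\gamma/p$, $n/p$, $-m$, $1/(1-t)$. For $m=0,-1,-2$ the sum \eqref{eq:Psi} reduces to
\[
\frac1\gamma,\qquad\frac1{p-nt},\qquad\frac\gamma{(p-nt)^2}+\frac{q^2t+p^2(1-t)}{(p-nt)^3},
\]
respectively. The case $m=0$ of \eqref{eq:at0}--\eqref{eq:atinf} gives Birkeland's formulas.

\section{Degenerate and logarithmic solutions}
\label{sec:degenerate}

We now fix $\alpha,m,\kappa,\lambda,\mu$ and vary $\beta$, so that $\gamma$ tends to a point $\gamma_0\in g\ZZ$. The functions $\Psi$, $A(s)$, $B(s)$ are rational in $\gamma$. With $\xi$ as in \eqref{eq:A} or \eqref{eq:B}, and $\xi'=m-s-\xi$, we have
\begin{equation}\label{eq:factor}
\begin{aligned}
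A(s)&=\frac{G_\kappa(s)}{s!}\cdot\frac{G_\lambda(\xi)}{\Gamma(\xi+1)}\cdot G_\mu(\xi')\,\Gamma(-\xi'),\\
B(s)&=\frac{G_\mu(s)}{s!}\cdot\frac{G_\lambda(\xi)}{\Gamma(\xi+1)}\cdot G_\kappa(\xi')\,\Gamma(-\xi').
\end{aligned}
\end{equation}
The middle factor is entire in $\xi$, with simple zeros exactly at the low integers for $\lambda$. The last factor has no zeros, and it has simple poles exactly at the high integers for $\mu$ or $\kappa$, respectively.

\subsection{Logarithmic solutions}

\begin{theorem}\label{th:log}
Let $\gamma_0\in g\ZZ$, and suppose that $F_{\rho_r}$ is defined at $\gamma=\gamma_0$. The Laurent expansion of $A(\hat\kappa_r)$ starts with a term $A_\nu\,(\gamma-\gamma_0)^\nu$, where $A_\nu\ne0$ and $\nu\in\{-1,0,1\}$. Write $\Psi=\sum_{e\ge-1}\Psi_e\,(\gamma-\gamma_0)^e$. Then at $\gamma=\gamma_0$
\begin{equation}\label{eq:log}
A_\nu\,x^{\hat\kappa_r}F_{\rho_r}(Cx^p)=\sum_{\omega^p=1}\frac{\omega^{-r}}{(1-t_\omega)^{\gamma_0/p}}
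\sum_{e=-1}^{\nu}\frac{\Psi_e(t_\omega)}{(\nu-e)!}\left(-\frac{\log(1-t_\omega)}p\right)^{\nu-e}.
\end{equation}
The series $F^\infty_{\sigma_r}$ is obtained from \eqref{eq:atinf} in the same way. In particular, at most squares of logarithms occur.
\end{theorem}
\begin{proof}
The range of $\nu$, for both $A(\hat\kappa_r)$ and $B(\hat\mu_r)$, is read from \eqref{eq:factor}. By \eqref{eq:Psi}, the poles of $\Psi$ in $\gamma$ are simple. The hypergeometric series are holomorphic in $\gamma$ at $\gamma_0$. It remains to compare the coefficients of $(\gamma-\gamma_0)^\nu$ in \eqref{eq:at0} or \eqref{eq:atinf}.
\end{proof}

Squares of logarithms do occur. Take $p=q=2$, $\alpha=m=\gamma_0=0$, zero shift vectors and $r=2$ in \eqref{eq:atinf}. Then $B(2)=\gamma/8$ and $\Psi=1/\gamma$, and with $x=2y$ we get
\[
\hpg43{\frac12,\frac12,1,1}{\frac34,\frac54,\frac32}{y^4}=\frac{\arcsin^2y+\operatorname{arcsinh}^2y}{2y^2},
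\]
in agreement with the classical series for $\arcsin^2y$.

For the cyclic type, the constant in \eqref{eq:cyc} has only simple zeros as a polynomial in $a$. Indeed, the zeros of $(a)_s$ satisfy $a>-s$, and those of $G_\lambda(-a-s)$ satisfy $a\le-s$. At such a zero, one differentiation of \eqref{eq:cyc} with respect to $a$ evaluates the series, as in \cite[Section 5]{V} for $n=2$.

\subsection{The symmetric type}

Let $E$ be an equation of the symmetric type. After a scalar shift by an integer, its exponents at $z=0$ are non-negative. Exactly $g$ of them lie in $\frac1g\ZZ$. For each such exponent $\rho$, adjoin a second copy of $\rho$ at $z=0$ and the exponent $1-\rho$ at $z=\infty$. The enlarged list has the form \eqref{eq:tritype} with $\alpha=\beta=0$, for any large enough $m$ and suitable $\kappa,\lambda,\mu$. We call it the \emph{completion} of $E$.

\begin{theorem}\label{th:sym}
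Form the sum \eqref{eq:Psi} for the completion of $E$, with $\gamma=0$, leaving out the terms with $h=0$ and $qi=pj$. Then the rational function $\Psi(t)$, taken at the $n$ roots of $Ct^p(1-t)^q=z$, gives solutions of $E$ that span its solution space. Formulas \eqref{eq:at0} and \eqref{eq:atinf} hold with $\gamma=0$ for the series $\hpgo{n-g}{n-g-1}$ attached to the exponents of $E$. Their constants are the values at $\gamma=0$ of the rational functions $A(\hat\kappa_r)$, $B(\hat\mu_r)$, and they are finite and non-zero.
\end{theorem}
\begin{proof}
For $e\in\frac1g\ZZ$, let $\rho$ be the doubled exponent congruent to $e$ modulo $\ZZ$. Each of the following three conditions says that $e<\rho$:
\begin{equation}\label{eq:lowhigh}
pe\text{ is low for }\kappa\iff qe\text{ is low for }\lambda\iff m-ne\text{ is high for }\mu.
\end{equation}
An omitted term has $(i,j,k)=(pe,qe,m-ne)$ for some such $e$. By \eqref{eq:lowhigh} we have $G_\kappa(i)\,G_\mu(k)=0$, so this term is zero for every $\gamma\neq0$. Hence $\Psi$ is regular at $\gamma=0$, with the stated value.

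At $\gamma=0$ every lower parameter of the series in \eqref{eq:at0}--\eqref{eq:atinf} is either $1$ or not an integer. So these series are continuous there. In the series attached to an exponent of $E$, the adjoined exponents contribute $g$ pairs of equal upper and lower parameters. After cancelling them we obtain the corresponding series for $E$.

Now consider the constants at $\gamma=0$. If $\rho_r$ or $\sigma_r$ is not in $\frac1g\ZZ$, then $\xi\notin\ZZ$ in \eqref{eq:factor}, and the constant is finite and non-zero. If $\rho_r=e\in\frac1g\ZZ$, then $\hat\kappa_r=pe$ is high. By \eqref{eq:lowhigh}, $\xi=qe$ is high and $\xi'=m-ne$ is low, so $A(\hat\kappa_r)$ is again finite and non-zero. If $\sigma_r=-e\in\frac1g\ZZ$, then $\hat\mu_r=m-ne$ is high. Both $\xi=qe$ and $\xi'=pe$ are then low, so $B(\hat\mu_r)=0$.

Thus we may let $\gamma\to0$ in \eqref{eq:at0} and \eqref{eq:atinf}. After division by $x^m$, the left-hand sides of \eqref{eq:atinf} are zero for $g$ values of $r$, and the other $n-g$ form a basis of solutions of $E$. Inverting the finite Fourier transform on the right-hand side shows that the functions $\Psi(T_\omega)$ span exactly the solution space of $E$.
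\end{proof}

For example, $p=1$, $q=4$ evaluates every $\hpgo43$ series contiguous to
\[
\hpg43{\frac15,\frac25,\frac35,\frac45}{\frac12,\frac34,\frac54}{\frac{5^5}{4^4}\,t(1-t)^4}=\frac1{1-t},
\]
the series that solves the quintic equation in Bring's form.

Combining Theorem \ref{th:class} with Theorems \ref{th:main}, \ref{th:cyclic} and \ref{th:sym}, we arrive at the following conclusion.

\begin{corollary}\label{th:all}
Suppose that an irreducible hypergeometric equation of order at least $2$ has a non-zero Liouvillian solution. Up to a scalar shift and $z\mapsto1/z$, either the equation is exceptional, or its solutions are spanned by the branches of \eqref{eq:sol}, of \eqref{eq:Theta2}, or of the sum in Theorem \ref{th:sym}. The second alternative holds whenever the projective monodromy group is infinite.
\end{corollary}

\end{document}
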